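\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nn}[1]{\|#1\|_n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lasso}{Lasso}

\title{Sparse Gaussian process regression in nearly linear time\\ for every design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-bandwidth Gaussian process priors adapt to a regression surface that depends on $s$ unknown predictors out of $p$. Their posterior is a mixture over about $p^s$ subsets, and for worst-case surfaces a search of comparable size is believed to be unavoidable. We show that this barrier disappears for the surfaces that the prior generates. For every fixed $s$ and $\eta>0$, an algorithm using $O((np)^{1+\eta})$ operations estimates the surface at a polynomial rate, even when $\log p$ is a small power of the sample size $n$. Nothing is assumed about the design beyond boundedness. The same holds for any H\"older surface after a polynomially small, smooth random perturbation. If no predictor is close to a linear combination of the others, and $\log p=o(n)$, we also sample from the posterior with vanishing total variation error, and attain the anisotropic minimax rate up to a log factor.
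\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62G08, 62G20; secondary 68Q32.

\noindent\emph{Key words and phrases.} Automatic relevance determination, Bayesian nonparametrics, computational complexity, Gaussian process, smoothed analysis, variable selection.

\section{Introduction}\label{sec:intro}

A Gaussian process (GP) with one inverse bandwidth for each predictor is a standard prior for a multivariate regression surface [Rasmussen and Williams (2006)]. A predictor whose inverse bandwidth is zero drops out of the model. A prior on the bandwidths therefore performs smoothing and variable selection at the same time [Savitsky, Vannucci and Sha (2011)].

The statistical behavior of such priors is well understood. Building on van der Vaart and van Zanten (2009), Bhattacharya, Pati and Dunson (2014) constructed a prior that adapts to an unknown set $I$ of relevant predictors and to unknown smoothness levels $\alpha_j$. Its posterior contracts at the rate $n^{-\alpha_0/(2\alpha_0+1)}$ up to a log factor, where $\alpha_0^{-1}=\sum_{j\in I}\alpha_j^{-1}$. Yang and Tokdar (2015) allowed the number $p$ of predictors to be far larger than the sample size $n$. Jiang and Tokdar (2021) proved selection consistency for independent Gaussian predictors, and Castillo and Randrianarisoa (2024) treated continuous shrinkage priors. In the empirical $L_2$ norm, the cost of not knowing $I$ is logarithmic in $p$, however the predictors depend on one another.

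These results come without a bound on computation. With $s$ relevant predictors there are about $p^s$ candidate subsets. For worst-case surfaces the problem contains that of learning a sparse parity function under noise. Statistical query algorithms need $p^{\Omega(s)}$ steps for this task [Blum et al.\ (1994)], and the fastest known algorithms also have an exponent proportional to $s$ [Valiant (2015)].

Efficient methods escape this obstruction by restricting both the surface and the design. The local procedures of Lafferty and Wasserman (2008) and Bertin and Lecu\'e (2008) need nonvanishing derivatives, a regular design density and $p=O(\log n)$. Marginal screening [Fan, Feng and Song (2011)] assumes visible marginal effects, and it shortens the list of predictors only if their correlations are limited. Bickel, Ritov and Tsybakov (2010) build interactions by repeated Lasso-type fits under a hierarchy assumption. For posterior sampling, the polynomial time guarantees of Yang, Wainwright and Jordan (2016) and Kumar et al.\ (2025) concern linear models with well-conditioned designs.

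A related line of work uses smoothed analysis [Spielman and Teng (2004)]. Sparse Boolean functions can be learned efficiently under randomly perturbed product distributions [Kalai and Teng (2008)] and under perturbed Markov random fields of small degree [Chandrasekaran and Klivans (2025)]. Sparse polynomials with perturbed coefficients can be learned under the uniform distribution [Kocaoglu et al.\ (2014)]. Chandrasekaran, Meka and Stavropoulos (2025) allow every design, for linear regression with a random support. We know of no earlier result that allows both general nonlinear interactions and an arbitrary design in time $p^{o(s)}$, even for the modest goal of consistency.

This article asks whether the computational barrier is real for the surfaces described by a GP prior. We prove that it is not. For every bounded design and every set of at most $s$ predictors, a draw from a multi-bandwidth GP on those predictors can be estimated at a rate $n^{-c}$ in time $O((np)^{1+\eta})$. The exponent of the running time does not depend on $s$, and $\eta>0$ is arbitrary. The exponent $c$ that we obtain is very small, so this is a statement about tractability and not about optimal rates. Under a mild identifiability condition on the design, we obtain both the optimal rate and an accurate sample from the posterior.

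With independent predictors the first result is easy, since a GP draw has a nonzero main effect in each relevant predictor. With dependent predictors, nearly all of them may show a main effect. A sparse regression keeps only a few, but these can be proxies that reproduce the main effects and carry no information on the interactions. Our algorithm does not use the selected predictors. It regresses the response on a \emph{random sample} of candidates, and discards each candidate that is nearly uncorrelated with the residual. Few candidates survive. On the other hand, the randomness of the surface ensures that a relevant predictor is discarded only if the sample can stand in for it.

Two of the ingredients have known origins. The bound on the number of survivors adapts the sampling argument of Clarkson (1995) and G\"artner and Welzl (2001); a sample-and-span dichotomy also underlies Chandrasekaran, Meka and Stavropoulos (2025). To reuse the randomness of the surface in successive rounds we add noise to the response, as in adaptive data analysis [Dwork et al.\ (2015), Russo and Zou (2016)].

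Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} states the results, first for arbitrary designs and then for identifiable ones, and relates them to known lower bounds. Section~\ref{sec:aux} develops the properties of the Lasso and of the process that are needed for the proofs in Section~\ref{sec:proofs}. Section~\ref{sec:disc} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

We observe design points $x_1,\dots,x_n\in[0,1]^p$ and a response vector $Y$ with
\begin{equation}\label{eq:model}
Y_i=\mu(x_i)+\xi_i,\qquad \mu(x)=f(x_I),\qquad i=1,\dots,n.
\end{equation}
Here $I=\{j_1,\dots,j_d\}$ is an unknown subset of $\{1,\dots,p\}$, the vector $x_I$ lists the corresponding coordinates of $x$, and $1\le d\le s$ for a known, fixed $s$. The errors $\xi_i$ are independent $N(0,1)$ variables. The errors, the design and the random function $f$ are mutually independent.

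Write $X_l$ for the $l$th coordinate function on $[0,1]^p$. We identify a function on $[0,1]^p$ with the vector of its values at the design points, and a function $g$ on $[0,1]^d$ with $x\mapsto g(x_I)$. For $u,v\in\R^n$, let $\ip uv=n^{-1}\sum_iu_iv_i$ and $\nn u^2=\ip uu$. Distances to sets are measured in this norm. The norm of $L_2(Q)$ is $\|\cdot\|_{2,Q}$.

A \emph{dictionary} $\cD$ is a finite family of functions bounded by $1$ in absolute value, with repetitions allowed. Put
\[
\cD\gamma=\sum_{g\in\cD}\gamma_gg,\qquad \cD[B]=\{\cD\gamma:\|\gamma\|_1\le B\}.
\]
A \emph{Lasso solution} for $(y,\cD,\lambda)$ is a minimizer $\hat\gamma$ of
\begin{equation}\label{eq:lasso}
F(\gamma)=\tfrac12\nn{y-\cD\gamma}^2+\lambda\|\gamma\|_1
\end{equation}
[Tibshirani (1996)]. All solutions have the same \emph{residual} $u=y-\cD\hat\gamma$. Our algorithms call a deterministic routine $\Lasso(y,\cD,\lambda,L)$, with $L\ge\lambda$, which is specified in Lemma~\ref{lem:lasso}(c). It returns an approximate solution of $\ell_1$ norm at most $L$.

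For $H$ a power of two, let
\[
\Phi_H=\{z\mapsto\cos(\pi mz/H),\ z\mapsto\sin(\pi mz/H):\ m=0,\dots,H^2-1\}.
\]
These families contain the constant $1$, increase with $H$ and have $2H^2$ members.

Arithmetic on real numbers, evaluation of elementary functions, and uniform or normal random draws each count as one operation. The letter $C$ denotes constants that do not depend on $n$, $p$, $I$ or the design.

\section{Main results}\label{sec:main}

Let $W$ be a centered stationary GP on $\R^d$ with covariance $\E W(z)W(z')=\int\cos\{\omega^{\mathrm T}(z-z')\}\rho(\omega)\,d\omega$. We assume that the spectral density $\rho$ is even in each coordinate $\omega_i$ and nonincreasing in each $|\omega_i|$, and that
\begin{equation}\label{eq:moment}
\int(1+\|\omega\|^\kappa)\rho(\omega)\,d\omega\le M
\end{equation}
for some $\kappa\in(0,1]$ and $M\ge1$. The squared exponential kernel $\exp\{-\sum_ia_i^2(z_i-z_i')^2\}$ qualifies, with $\kappa=1$ and $M=1+\sqrt2\|a\|$. So do Mat\'ern kernels with any positive bandwidths. We consider two kinds of regression surface:
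\begin{itemize}
\item[(T1)] $f=W$ on $[0,1]^d$.
\item[(T2)] $f=f_0+W$, where $f_0$ is any fixed function with $|f_0|\le M$ and $|f_0(z)-f_0(z')|\le M\|z-z'\|^\kappa$, and where $\rho(\omega)\ge M^{-1}(1+\|\omega\|)^{-b}$ for some $b\ge0$.
\end{itemize}
Case (T1) is the Bayesian one. Case (T2) is a smoothed analysis of a worst-case surface, and it includes every anisotropic H\"older function $f_0$.

\subsection{Estimation under an arbitrary design}\label{sec:arbitrary}

Fix $\eta\in(0,1)$ and set
\begin{gather}
R=\lceil s/\eta\rceil,\qquad N=sR,\qquad c_0=\frac{\eta}{40s\,9^{N+1}},\qquad \Lambda=n^{c_0},\label{eq:par1}\\
\lambda_t=\Lambda^{-9^t}\quad(0\le t\le N+1),\qquad k=\lceil p^{1/R}\lambda_N^{-3}\rceil.\label{eq:par2}
\end{gather}
Let $\Phi$ be the largest family $\Phi_H$ with $2H^2\le\Lambda$; we take $n$ large enough for it to exist.

The algorithm builds dictionaries $\cD_0=\{1\},\cD_1,\dots,\cD_s$ in $s$ stages. In stage $q$, the \emph{group} of predictor $l$ is the dictionary
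\[
\{\varphi(X_l)\,g:\ \varphi\in\Phi,\ g\in\cD_{q-1}\}.
\]
The stage starts with the candidate set $T=\{1,\dots,p\}$. In each round $t=(q-1)R+1,\dots,qR$, provided that $T$ is nonempty, it performs three steps.
\begin{itemize}
\item[(A1)] Draw $k$ predictors independently and uniformly from $T$. Let $\cA_t$ be the union of their groups.
\item[(A2)] Draw $Z^t\sim N(0,\mathrm I_n)$ and put $Y^t=Y+\sqrt n\,(\lambda_t/\Lambda)Z^t$. Compute $\tilde\gamma=\Lasso(Y^t,\cA_t,\lambda_t,\Lambda/\lambda_t)$ and $\tilde u=Y^t-\cA_t\tilde\gamma$.
\item[(A3)] Delete from $T$ each $l$ such that $|\ip{\tilde u}g|\le5\lambda_t/2$ for all $g$ in the group of $l$.
\end{itemize}
The dictionary $\cD_q$ is the union of the $\cA_t$ from stage $q$. The final step is an ordinary fit.
\begin{itemize}
\item[(A4)] Compute $\tilde\gamma=\Lasso(Y,\cD_s,\lambda_{N+1},\Lambda/\lambda_{N+1})$ and return $\hat\mu=\cD_s\tilde\gamma$.
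\end{itemize}
The algorithm depends only on $s$ and $\eta$. It does not know the law of $f$.

\begin{theorem}\label{thm:main}
The algorithm \textup{(A1)--(A4)} uses $O((np)^{1+\eta})$ operations. For every $\kappa\in(0,1]$ and $b\ge0$ there are constants $c>0$ and $n_0$, depending only on $(s,\eta,\kappa,b)$, with the following property. Let $n\ge n_0$ and $\log p\le n^c$, and let $f$ satisfy \textup{(T1)} or \textup{(T2)} with $M\le n^c$. Then for every design $x_1,\dots,x_n\in[0,1]^p$ and every $I$ with $|I|\le s$,
\begin{equation}\label{eq:mainbound}
\PP\bigl(\nn{\hat\mu-\mu}>n^{-c}\bigr)\le n^{-c}.
\end{equation}
If the design points are drawn independently from an arbitrary distribution $Q$ on $[0,1]^p$, then \eqref{eq:mainbound} also holds with $\|\cdot\|_{2,Q}$ in place of $\nn\cdot$.
\end{theorem}

The probability is over $f$, the errors and the algorithm's own draws, and over the design when it is random. The design may be chosen with knowledge of $I$, $f_0$ and $\rho$. The predictors may be collinear, or deterministic functions of one another. In (T2), one may take $W$ to be $n^{-c/4}$ times a Mat\'ern process of any prescribed smoothness.

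For the Bayesian reading of the theorem, consider the following prior $\Pi$ on $\mu$.
\begin{itemize}
\item[(P1)] Draw $d$ uniformly from $\{1,\dots,s\}$, and then $S$ uniformly from the subsets of $\{1,\dots,p\}$ of size $d$.
\item[(P2)] Draw $A\sim\pi_d$, where $\pi_d$ is a fixed distribution on $(0,\infty)^d$ with finite mean.
\item[(P3)] Let $\mu(x)=f(x_S)$, where $f$ is a centered GP with covariance $\exp\{-\sum_iA_i^2(z_i-z_i')^2\}$.
\end{itemize}
One choice of $\pi_d$ is the Dirichlet--gamma prior of Bhattacharya, Pati and Dunson (2014). As in Yang and Tokdar (2015), the predictors outside $S$ receive inverse bandwidth zero.

\begin{corollary}\label{cor:bayes}
Let $c$ correspond to $\kappa=1$ and $b=0$, and let $\log p\le n^c$. If the data are generated from \textup{(P1)--(P3)} and \eqref{eq:model} with $I=S$, then for every design
\[
\E\,\Pi\bigl(\nn{\mu-\hat\mu}>n^{-c}\mid Y\bigr)\le Cn^{-c}.
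\]
\end{corollary}

Thus the posterior, a mixture over about $p^s$ subsets, can be located in time nearly linear in the size of the data.

\subsection{Posterior sampling under an identifiable design}\label{sec:ident}

Without a condition on the design, the data need not determine $I$. We now suppose that the design points are drawn independently from a distribution $Q$, which may depend on $n$, and that for a fixed $\delta_0>0$:
\begin{itemize}
\item[(D)] Each $X_j$ has $L_2(Q)$ distance at least $\delta_0$ from the linear span of $1$ and $\{X_l:l\ne j\}$.
\end{itemize}
This holds if the covariance matrix has smallest eigenvalue at least $\delta_0^2$. It also holds if $\E\operatorname{Var}(X_j\mid X_l,\,l\ne j)\ge\delta_0^2$ for each $j$. It places no limit on the largest eigenvalue, and it requires neither an irrepresentable condition nor a sparse precision matrix.

Under (D), a single linear fit is enough to screen the predictors. Let $\cL=\{1,X_1,\dots,X_p\}$ and define
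\begin{equation}\label{eq:screen}
\lambda=\max\Bigl\{\Bigl(\frac{\log np}n\Bigr)^{1/10},\frac1{\log n}\Bigr\},\qquad
\tilde\gamma=\Lasso(Y,\cL,\lambda,\lambda^{-3/2}),\qquad
\hat S=\{l:|\tilde\gamma_{X_l}|\ge\lambda\}.
\end{equation}
Then $|\hat S|\le\lambda^{-5/2}\le(\log n)^{5/2}$. In the next theorem we count as one operation the evaluation of $\pi_d$ on a cube, or a draw from $\pi_d$ restricted to a cube.

\begin{theorem}\label{thm:sample}
Assume \textup{(D)} and $\log p=o(n)$, and let the data be generated from \textup{(P1)--(P3)} and \eqref{eq:model} with $I=S$. There is an algorithm that uses $O(np\log^5n+n^3\log^Cn)$ operations and returns a draw of $(S,A,\mu(x_1),\dots,\mu(x_n))$ from a data-dependent distribution $\hat\Pi$ with
\[
\E\bigl\|\hat\Pi-\Pi(\cdot\mid Y,x_1,\dots,x_n)\bigr\|_{\mathrm{TV}}\to0.
\]
\end{theorem}

The cost is therefore that of reading the data and fitting one GP, up to logarithmic factors.

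\subsection{Rates of convergence for anisotropic surfaces}\label{sec:rates}

Let $C^{\boldsymbol\alpha}[0,1]^d$ be the anisotropic H\"older space of Bhattacharya, Pati and Dunson (2014), and put $\alpha_0^{-1}=\sum_i\alpha_i^{-1}$. Under (D), it suffices to perturb a surface in this space by a linear function.

We split the information in the response. Draw $Z\sim N(0,\mathrm I_n)$ and put $Y^\pm=Y\pm Z$. Compute $\hat S$ from $Y^+$ as in \eqref{eq:screen}. Let $\Pi_{\hat S}$ be the prior that draws $S$ uniformly from the nonempty subsets of $\hat S$ of size at most $s$, and then follows (P2)--(P3) with the Dirichlet--gamma prior. Update it with $Y^-$, using error variance $2$. Only $O(\log^{3s}n)$ subsets enter this posterior.

\begin{theorem}\label{thm:rate}
Let $f_0\in C^{\boldsymbol\alpha}[0,1]^d$ and $r_0>0$. Let the true surface be $\mu_0(x)=f_0(x_I)+\theta^{\mathrm T}x_I$, with $\theta$ uniform on $[-r_0,r_0]^d$. Assume that $\log p=o(n)$ and that \textup{(D)} holds for the indices $j\in I$. Then, for a constant $K$ depending only on $\boldsymbol\alpha$ and $s$,
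\[
\E\,\Pi_{\hat S}\bigl(\nn{\mu-\mu_0}>n^{-\alpha_0/(2\alpha_0+1)}\log^Kn\mid Y^-\bigr)\to0.
\]
\end{theorem}

Up to the log factor, this is the minimax rate for known $I$. It does not involve $p$.

\subsection{Comparison with lower bounds}\label{sec:lower}

Some randomness in $f$ appears to be necessary. If $Q$ is uniform on $\{0,1\}^p$, the polynomials $\prod_{j\in I}(2X_j-1)$ are the parity functions. They are admissible choices of $f_0$ in (T2), and the lower bound of Blum et al.\ (1994) applies to them. Vardi (2026) gives cryptographic evidence for the hardness of learning sparse Boolean functions under arbitrary distributions.

The perturbation cannot be much smaller than we allow. One of size $o(n^{-1/2})$ in supremum norm changes the law of the data by $o(1)$ in total variation. An algorithm that succeeded for it would solve the worst-case problem. So a polynomial lower bound on the size of the perturbation is the right form of condition.

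Finally, the range $\log p=o(n)$ in Theorems~\ref{thm:sample} and~\ref{thm:rate} is essentially the whole range in which the relevant predictors can be found at any computational cost; see Comminges and Dalalyan (2012).

\section{Auxiliary results}\label{sec:aux}

\subsection{Properties of the Lasso residual}

The first lemma collects standard facts.

\begin{lemma}\label{lem:lasso}
Let $\hat\gamma$ be a Lasso solution for $(y,\cD,\lambda)$, with residual $u$.
\begin{itemize}
\item[(a)] We have $|\ip ug|\le\lambda$ for all $g\in\cD$. If $u'$ is the residual for $(y',\cD,\lambda)$, then $\nn{u-u'}^2\le\ip{u-u'}{y-y'}$.
\item[(b)] Suppose that $y=\mu+\zeta$, with $|\ip\zeta g|\le\lambda/2$ for all $g\in\cD$. Then for every $\gamma$,
\[
\nn{\mu-\cD\hat\gamma}^2+\lambda\|\hat\gamma\|_1\le\nn{\mu-\cD\gamma}^2+3\lambda\|\gamma\|_1.
\]
In particular, $\|\hat\gamma\|_1\le\nn\mu^2/\lambda$.
\item[(c)] There is a deterministic routine $\Lasso(y,\cD,\lambda,L)$ that uses $O(n|\cD|L^2/\lambda^2)$ operations and returns $\tilde\gamma$ with $\|\tilde\gamma\|_1\le L$. If $\|\hat\gamma\|_1\le L$, then $\nn{\cD\tilde\gamma-\cD\hat\gamma}\le\lambda/2$.
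\end{itemize}
\end{lemma}

\begin{proof}
Optimality means that $(\ip ug)_{g\in\cD}$ is $\lambda$ times a subgradient of $\|\cdot\|_1$ at $\hat\gamma$. This gives the first claim of (a). Monotonicity of the subdifferential gives $\ip{u-u'}{\cD(\hat\gamma-\hat\gamma')}\ge0$, which is the second. For (b), expand $F(\hat\gamma)\le F(\gamma)$ and use $|\ip\zeta{\cD(\hat\gamma-\gamma)}|\le\lambda(\|\hat\gamma\|_1+\|\gamma\|_1)/2$.

For (c), apply the Frank--Wolfe method to $\frac12\nn{y-\cD\gamma}^2+\lambda z$ on the polytope $\{(\gamma,z):\|\gamma\|_1\le z\le L\}$. The polytope has $2|\cD|+1$ vertices, so a step costs $O(n|\cD|)$. The curvature constant is at most $4L^2$. After $m$ steps the objective exceeds its minimum by at most $8L^2/(m+2)$ [Jaggi (2013), Theorem 1]. Take $m=\lceil64L^2/\lambda^2\rceil$. If $\|\hat\gamma\|_1\le L$, this gives $F(\tilde\gamma)-F(\hat\gamma)\le\lambda^2/8$. By optimality of $\hat\gamma$, the left side is at least $\frac12\nn{\cD(\tilde\gamma-\hat\gamma)}^2$.
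\end{proof}

The next lemma is the source of the dichotomy described in the Introduction. Move the response along a direction $h$. If the residual is nearly orthogonal to $h$ at two well-separated points of this line, then the dictionary approximates $h$.

\begin{lemma}\label{lem:line}
Let $y_0,h,v\in\R^n$ and $\tau\ne\tau'$. Let $\hat\gamma,\hat\gamma'$ be Lasso solutions for the responses $y_0+\tau h$ and $y_0+\tau'h$, with the same $(\cD,\lambda)$ and with residuals $u,u'$. If $|\ip uv|\le r$ and $|\ip{u'}v|\le r$, then
\[
\Bigl\|h-\frac{\cD(\hat\gamma-\hat\gamma')}{\tau-\tau'}\Bigr\|_n\le\nn{h-v}+\Bigl(\frac{2r}{|\tau-\tau'|}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
The vector on the left is $w=(u-u')/(\tau-\tau')$. By Lemma~\ref{lem:lasso}(a),
\[
\nn w^2\le\ip wh=\ip w{h-v}+\ip wv\le\nn w\nn{h-v}+\frac{2r}{|\tau-\tau'|}.
\]
Solving this quadratic inequality gives the claim.
\end{proof}

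We next show that a fit on randomly sampled groups leaves few groups correlated with the residual.

\begin{lemma}\label{lem:sample}
Let $(\cD^l)_{l\in T}$ be a finite collection of dictionaries, and fix $y$ and $\lambda$. Suppose that all Lasso solutions on all unions of the $\cD^l$, with repetitions allowed, have $\ell_1$ norm at most $L$. Draw $l_1,\dots,l_k$ independently and uniformly from $T$, and let $u$ be the residual on the union of $\cD^{l_1},\dots,\cD^{l_k}$. Then
\[
\E\,\#\Bigl\{l\in T:\max_{g\in\cD^l}|\ip ug|>2\lambda\Bigr\}\le\frac{L\,|T|}{\lambda(k+1)}.
\]
\end{lemma}

\begin{proof}
Draw one more index $l_{k+1}$. Let $\hat\gamma$ be a solution on the union of all $k+1$ groups, with minimum value $F^*$ and residual $u^*$. Let $m_i$ be the $\ell_1$ norm of the $i$th block of $\hat\gamma$, and $v_i$ the contribution of this block to the fit. Let $F_i^*$ and $u_i$ be the minimum value and the residual when the $i$th group is left out. Call $i$ a \emph{violator} if $|\ip{u_i}g|>2\lambda$ for some $g\in\cD^{l_i}$.

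If $i$ is a violator, give that $g$ a coefficient of absolute value $|\ip{u_i}g|-\lambda$ and of the appropriate sign. The objective decreases by more than $\lambda^2/2$, so $F_i^*-F^*>\lambda^2/2$. On the other hand, setting the $i$th block of $\hat\gamma$ to zero shows that
\[
F_i^*-F^*\le\ip{u^*}{v_i}+\tfrac12\nn{v_i}^2-\lambda m_i\le\tfrac12m_i^2,
\]
where we used Lemma~\ref{lem:lasso}(a). Every violator therefore has $m_i>\lambda$, and there are at most $L/\lambda$ violators. By exchangeability, $k+1$ is a violator with probability at most $L/\{\lambda(k+1)\}$. This probability is the expected fraction in the statement.
\end{proof}

\subsection{Properties of the multi-bandwidth process}

For $e\in\{0,1\}^d$ and $\omega\in\R_+^d$, put
\[
\psi_{\omega,e}(z)=\prod_{i=1}^d\cos(\omega_iz_i-e_i\pi/2),
\]
a product of sines and cosines. Then $\sum_e\psi_{\omega,e}(z)\psi_{\omega,e}(z')=\prod_i\cos\{\omega_i(z_i-z_i')\}$. Since $\rho$ is even in each coordinate, we may therefore write
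\begin{equation}\label{eq:spectral}
W(z)=\sum_e\int_{\R_+^d}\psi_{\omega,e}(z)\,\cZ_e(d\omega),
\end{equation}
where the $\cZ_e$ are independent Gaussian white noises with control measure $\nu(d\omega)=2^d\rho(\omega)\,d\omega$. The total mass of $\nu$ is at most $M$. If $\nu(J)>0$, Gaussian regression on $\cZ_e(J)$ gives
\begin{equation}\label{eq:split}
W=\tau h+W^\perp,\qquad\tau=\cZ_e(J)\sim N(0,\nu(J)),\qquad h=\frac1{\nu(J)}\int_J\psi_{\omega,e}\,\nu(d\omega),
\end{equation}
with $W^\perp$ independent of $\tau$.

The following lemma says that $f$ is close to a combination of tensor products, and that it has a random component along each of these products and each of their subproducts. Put $\beta=s^2+4s+b+2$.

\begin{lemma}\label{lem:process}
Let $H$ be a power of two, larger than a constant depending on $(s,\kappa,b)$. Let $f$ satisfy \textup{(T1)} or \textup{(T2)} with $M\le H^{\kappa/8}$. There is a family $\cG$ of at most $(2H^2)^d$ functions $g(z)=\prod_{i=1}^d\varphi_i(z_i)$, with $\varphi_i\in\Phi_H$, that has the following properties.
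\begin{itemize}
\item[(a)] Replacing a factor of a member of $\cG$ by $1$ gives a member of $\cG$.
\item[(b)] For each $g\in\cG$ we can write $f=\tau h+f^\perp$, where $h$ is nonrandom, $\|h\|_\infty\le1$, $\|h-g\|_\infty\le H^{-s-2}$, and $\tau$ is normal with variance at least $H^{-\beta}$ and independent of $f^\perp$.
\item[(c)] There is a random function $f_*=\cG\gamma^*$ with
\[
\E\|\gamma^*\|_1^2\le CM^2H^{2s},\qquad\sup_z\E\{f(z)-f_*(z)\}^2\le CM^2H^{-\kappa}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $m\in\{0,\dots,H^2-1\}^d$, let $\omega_m=\pi m/H$ and $J_m=\omega_m+[0,\pi/H)^d$. These cells partition $[0,\pi H)^d$. Call $m$ \emph{heavy} if $\nu(J_m)\ge H^{-2s-b-2}$, and let
\[
\cG=\{\psi_{\omega_m,e}:\ m\text{ heavy},\ e\in\{0,1\}^d\}.
\]
By monotonicity of $\rho$, a heavy $m$ remains heavy when a coordinate is set to zero. This proves (a).

For (b), let $g=\psi_{\omega_m,e}$ and apply \eqref{eq:split} with $J=\omega_m+[0,w)^d$, where $w=H^{-s-2}/s$. Then $\|h\|_\infty\le1$ and $\|h-g\|_\infty\le dw\le H^{-s-2}$. The cube $J$ is obtained by shrinking $J_m$ toward its lower corner. Hence, by monotonicity and for $H\ge\pi s$,
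\[
\nu(J)\ge(wH/\pi)^d\,\nu(J_m)\ge H^{-s(s+2)}H^{-2s-b-2}=H^{-\beta}.
\]

For (c), let $W_*=\sum\cZ_e(J_m)\psi_{\omega_m,e}$, the sum being over heavy $m$ and all $e$. By the Cauchy--Schwarz inequality, the squared $\ell_1$ norm of its coefficients has mean at most $(2H^2)^d2^dM$. We have $\sum_e\psi_{\omega,e}^2=1$ and $\sum_e(\psi_{\omega,e}-\psi_{\omega',e})^2\le\|\omega-\omega'\|^2$ on $[0,1]^d$. So \eqref{eq:spectral} and \eqref{eq:moment} give
\[
\E\{W(z)-W_*(z)\}^2\le d\pi^2MH^{-2}+H^{2d}H^{-2s-b-2}+MH^{-\kappa}.
\]
The three terms come from the heavy cells, the other cells and the complement of $[0,\pi H)^d$. This proves (c) under (T1).

Under (T2), $\nu(J_m)\ge C^{-1}M^{-1}H^{-d-b}$ for all $m$, so every cell is heavy when $H$ is large. Extend $f_0$ to be even and $2$-periodic in each variable, which preserves the H\"older condition. Its product Fej\'er mean of order $H$ is within $CMH^{-\kappa/2}$ of $f_0$ in supremum norm. This mean is a combination of the $H^d$ functions $\prod_i\cos(\pi m_iz_i)$ with $0\le m_i<H$, and its coefficients are bounded by $2^dM$. These functions lie in $\cG$. Adding the mean to $W_*$ gives $f_*$.
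\end{proof}

\subsection{A result for screening}

\begin{lemma}\label{lem:screen}
Assume that $\log p=o(n)$, that \textup{(D)} holds for $j\in I$, and that the errors are normal with variance at most $2$. Let $f$ be a random continuous function whose law does not depend on $n$. Suppose that for each $i\le d$ we can write $f=\tau h+f^\perp$, where $h$ is nonrandom with $\sup_z|h(z)-z_i|\le\delta_0/8$, and $\tau$ has a bounded density and is independent of $f^\perp$. Then the set in \eqref{eq:screen} satisfies $\PP(I\subset\hat S)\to1$, uniformly in $I$ and $Q$.
\end{lemma}

\begin{proof}
Note that $\lambda\to0$ and $\log(np)/n\le\lambda^{10}$. By Hoeffding's inequality, with probability tending to one all entries of the empirical Gram matrix of $\cL$ are within $3\lambda^5$ of their means. Fix $j=j_i\in I$ and write $\cL_{-j}$ for $\cL$ without $X_j$. On this event, for large $n$,
\begin{equation}\label{eq:empD}
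\dist\bigl(X_j,\cL_{-j}[2\lambda^{-2}]\bigr)^2\ge\delta_0^2-3\lambda^5(1+2\lambda^{-2})^2\ge\delta_0^2/4.
\end{equation}
With probability tending to one we also have $\max_{g\in\cL}|\ip\xi g|\le\lambda/2$ and $\nn\mu^2\le\lambda^{-1/2}$.

Condition on $f^\perp$, and on a design and errors that satisfy these bounds. Let $\cT$ be the set of values of $\tau$ for which $\nn\mu^2\le\lambda^{-1/2}$ and $j\notin\hat S$. For such $\tau$, Lemma~\ref{lem:lasso}(b) shows that exact solutions have $\ell_1$ norm at most $\lambda^{-3/2}$, so the accuracy bound of Lemma~\ref{lem:lasso}(c) applies.

Suppose that $\tau,\tau'\in\cT$ and $|\tau-\tau'|>\lambda^{1/2}$. Apply Lemma~\ref{lem:line} with $v=X_j$ and $r=\lambda$. Replacing the exact solutions by the computed ones adds at most $\lambda^{1/2}$ to the error. Dropping their coefficients on $X_j$ adds at most $2\lambda^{1/2}$. Replacing $h$ by $X_j$ adds at most $\delta_0/8$. Therefore
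\[
\dist\bigl(X_j,\cL_{-j}[2\lambda^{-2}]\bigr)\le\delta_0/4+\sqrt2\,\lambda^{1/4}+3\lambda^{1/2},
\]
which contradicts \eqref{eq:empD} for large $n$. So $\cT$ has diameter at most $\lambda^{1/2}$, and $\PP(\tau\in\cT)=O(\lambda^{1/2})$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Running time.} By \eqref{eq:par1} and \eqref{eq:par2}, $\lambda_{N+1}^{-1}=n^{\eta/(40s)}$ and $\Lambda\lambda_N^{-3}\le\lambda_{N+1}^{-1}$. Each stage multiplies the size of the dictionary by at most $Rk\Lambda$. Hence
\[
|\cD_s|\le(Rk\Lambda)^s\le Cp^\eta n^{\eta/40}.
\]
A call of the Lasso routine costs $O(n|\cD_s|\Lambda^2\lambda_{N+1}^{-4})$, and step (A3) costs $O(np\Lambda|\cD_{s-1}|)$. There are at most $N$ rounds, so the total is $O((np)^{1+\eta})$.

\medskip
\emph{Choice of constants.} Put $c=\kappa c_0/(9\beta)$, and let $H$ be the largest power of two with $H^\beta\le\Lambda$. Then $H\ge\Lambda^{1/\beta}/2$. For large $n$ we have $M\le n^c\le H^{\kappa/8}$, $\log p\le\Lambda$ and $\Phi_H\subset\Phi$. Let $\cG$ be given by Lemma~\ref{lem:process}, and put $\delta=H^{-s-2}$. Then $|\cG|\le\Lambda$ and $\delta\ge1/\Lambda$.

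Let $\cD_{\rm all}$ consist of all products of $s$ functions of the form $\varphi(X_l)$, with $\varphi\in\Phi$ and $1\le l\le p$. It has at most $(p\Lambda)^s$ members and contains every function used by the algorithm. Generate all the $Z^t$ in advance, put $Y^{N+1}=Y$, and let $\zeta^t=Y^t-\mu$. Define the event
\[
\Omega=\bigl\{\nn\mu^2\le\Lambda\bigr\}\cap\bigcap_{t=1}^{N+1}\Omega_t,\qquad
\Omega_t=\Bigl\{\max_{g\in\cD_{\rm all}}|\ip{\zeta^t}g|\le\lambda_t/2\Bigr\}.
\]
Since $n^{-1/2}\le\lambda_t/\Lambda$, each $\ip{\zeta^t}g$ is centered normal with variance at most $2\lambda_t^2/\Lambda^2$. Also $\E\nn\mu^2\le2M^2$. Thus
\begin{equation}\label{eq:omega}
\PP(\Omega^c)\le2M^2/\Lambda+2(N+1)(p\Lambda)^se^{-\Lambda^2/16}\le3M^2/\Lambda.
\end{equation}

Whenever $\nn\mu^2\le\Lambda$ and $\Omega_t$ holds, Lemma~\ref{lem:lasso}(b) bounds by $\Lambda/\lambda_t$ the $\ell_1$ norm of every Lasso solution for $Y^t$, with penalty $\lambda_t$, on any dictionary formed from $\cD_{\rm all}$. By Lemma~\ref{lem:lasso}(c), the vector $\tilde u$ in (A2) is then within $\lambda_t/2$ of the exact residual $u$. Consequently, for a candidate $l$ in round $t$,
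\begin{equation}\label{eq:test}
l\text{ survives}\ \Longrightarrow\ \max_g|\ip ug|>2\lambda_t,\qquad
l\text{ is deleted}\ \Longrightarrow\ \max_g|\ip ug|\le3\lambda_t,
\end{equation}
where $g$ runs over the group of $l$.

\medskip
\emph{Step 1: every stage deletes all candidates.} Condition on $f$, $\xi$ and the $Z^t$, and suppose that $\Omega$ holds. Only the sampling in (A1) remains random. By \eqref{eq:test} and Lemma~\ref{lem:sample} with $L=\Lambda/\lambda_t$, each round multiplies the conditional expectation of $|T|$ by at most
\[
\frac{\Lambda}{\lambda_t^2(k+1)}\le\Lambda\lambda_Np^{-1/R}\le\Lambda^{-1}p^{-1/R}.
\]
After the $R$ rounds of a stage, $\E|T|\le\Lambda^{-R}$. So the probability that $\Omega$ holds and some stage ends with $T\ne\varnothing$ is at most $s/\Lambda$.

\medskip
\emph{Step 2: a relevant predictor is deleted only when it is redundant.} For $0\le q\le d$, let $\cG_q$ consist of the members of $\cG$ whose last $d-q$ factors equal $1$. Put $B_t=\lambda_t^{-2}$ and
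\[
\epsilon_q=\max_{g\in\cG_q}\dist\bigl(g,\cD_q[B_{qR}]\bigr),
\]
so that $\epsilon_0=0$. (If $\cG$ is empty, then $f_*=0$ and this step is not needed.) Fix $1\le q\le d$, a function $g\in\cG_q$ and a round $t$ of stage $q$. We claim that
\begin{equation}\label{eq:claim}
\PP\Bigl(\Omega,\ \ j_q\text{ is deleted in round }t,\ \ \dist\bigl(g,\cA_t[B_t]\bigr)>\epsilon_{q-1}+3\delta\Bigr)\le\Lambda^{-2}.
\end{equation}

Write $f=\tau h+f^\perp$ as in Lemma~\ref{lem:process}(b). Implement the sampling in (A1) with uniform random numbers that are independent of everything else. Let $\mathcal F$ be the $\sigma$-field generated by these numbers together with
\[
f^\perp,\qquad\xi,\qquad Y^1,\dots,Y^{t-1},\qquad Z^t.
\]
The algorithm has seen the response only through $Y^1,\dots,Y^{t-1}$ before round $t$. So $\cD_{q-1}$, $\epsilon_{q-1}$, $\cA_t$ and the candidate set at the start of round $t$ are $\mathcal F$-measurable, as are $\zeta^t$ and $\Omega_t$.

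For $t'<t$, the vector $Y^{t'}-f^\perp-\xi$ equals $\tau h$ plus independent normal noise with variance $n\lambda_{t'}^2/\Lambda^2$ in each coordinate. Given $\mathcal F$, the variable $\tau$ is therefore normal, with precision at most
\[
H^\beta+\sum_{1\le t'<t}\nn h^2\Lambda^2\lambda_{t'}^{-2}\le3\Lambda^2\lambda_{t-1}^{-2}.
\]
Its conditional density is thus bounded by $\Lambda/\lambda_{t-1}$. This is the purpose of the noise added in (A2).

By Lemma~\ref{lem:process}(a), $g=\varphi(X_{j_q})g'$ for some $\varphi\in\Phi$ and $g'\in\cG_{q-1}$. Let $v'$ be the point of $\cD_{q-1}[B_{(q-1)R}]$ nearest to $g'$, and put $v=\varphi(X_{j_q})v'$. The vector $v$ is $\mathcal F$-measurable. It is a combination of members of the group of $j_q$, with $\ell_1$ norm at most $B_{t-1}$. Since $|\varphi|\le1$,
\[
\nn{h-v}\le\nn{h-g}+\nn{g'-v'}\le\delta+\epsilon_{q-1}.
\]

Now fix a realization of the conditioning variables for which $\Omega_t$ holds and $j_q$ is still a candidate. The response of round $t$ is $Y^t=(f^\perp+\zeta^t)+\tau h$. Let $\cT$ be the set of values of $\tau$ for which $\nn{f^\perp+\tau h}^2\le\Lambda$ and $j_q$ is deleted in this round. For $\tau\in\cT$, the Lasso solutions have $\ell_1$ norm at most $\Lambda/\lambda_t$, and \eqref{eq:test} gives $|\ip uv|\le3\lambda_tB_{t-1}$.

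Put $\Delta=\lambda_{t-1}^4$, and suppose that $\cT$ has diameter larger than $\Delta$. By Lemma~\ref{lem:line},
\[
\dist\Bigl(h,\cA_t\Bigl[\frac{2\Lambda}{\lambda_t\Delta}\Bigr]\Bigr)\le\delta+\epsilon_{q-1}+\Bigl(\frac{6\lambda_tB_{t-1}}\Delta\Bigr)^{1/2}.
\]
Recall that $\lambda_t=\lambda_{t-1}^9$ and $\lambda_{t-1}\le1/\Lambda$. For $\Lambda\ge6$, the last term equals $(6\lambda_{t-1}^3)^{1/2}\le1/\Lambda\le\delta$, and the radius satisfies $2\Lambda/(\lambda_t\Delta)\le B_t$. As $\nn{g-h}\le\delta$, we obtain $\dist(g,\cA_t[B_t])\le\epsilon_{q-1}+3\delta$.

The opposite inequality is an $\mathcal F$-measurable event, and on it $\cT$ must have diameter at most $\Delta$. The conditional probability that $\tau\in\cT$ is then at most $\Delta\Lambda/\lambda_{t-1}\le\Lambda^{-2}$. This proves \eqref{eq:claim}.

\medskip
\emph{Step 3: the final fit.} Sum \eqref{eq:claim} over the at most $N\Lambda$ pairs $(t,g)$, and combine the result with \eqref{eq:omega} and Step 1. Outside an event of probability $CM^2/\Lambda$, the event $\Omega$ holds and each $j_q$ is deleted in some round $t$ of stage $q$, at which point
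\[
\dist\bigl(g,\cA_t[B_t]\bigr)\le\epsilon_{q-1}+3\delta\qquad\text{for all }g\in\cG_q.
\]
Since $\cA_t\subset\cD_q$ and $B_t\le B_{qR}$, it follows that $\epsilon_q\le\epsilon_{q-1}+3\delta$. The dictionaries $\cD_q$ increase with $q$, because $1\in\Phi$. Hence every member of $\cG=\cG_d$ is within $3s\delta$ of $\cD_s[B_N]$.

By Lemma~\ref{lem:process}(c), Markov's inequality and $M^2\le H^{\kappa/4}$, we have
\begin{equation}\label{eq:fstar}
\|\gamma^*\|_1\le H^{s+1},\qquad\nn{f-f_*}\le H^{-\kappa/4}
\end{equation}
outside an event of probability $CH^{-\kappa/4}$. Replace each member of $\cG$ in $f_*=\cG\gamma^*$ by its approximation. This gives a vector $\gamma$ with
\[
\|\gamma\|_1\le H^{s+1}B_N\le\Lambda\lambda_N^{-2},\qquad\nn{\mu-\cD_s\gamma}\le H^{-\kappa/4}+3s/H.
\]
Since $\lambda_{N+1}\|\gamma\|_1\le\Lambda\lambda_N^7\le\Lambda^{-2}$, parts (b) and (c) of Lemma~\ref{lem:lasso} yield $\nn{\hat\mu-\mu}\le CH^{-\kappa/4}$. The total exceptional probability is at most $CH^{-\kappa/4}$. For large $n$ this quantity is below $n^{-c}$, which proves \eqref{eq:mainbound}.

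\medskip
\emph{Random design.} All of the above holds conditionally on the design. As in \eqref{eq:fstar}, $\|f-f_*\|_{2,Q}\le H^{-\kappa/4}$ outside an event of probability $CH^{-\kappa/4}$. By Hoeffding's inequality, outside an event of probability $2(p\Lambda)^{2s}e^{-\sqrt n/2}\le1/\Lambda$, all entries of the empirical Gram matrix of $\cD_{\rm all}$ are within $n^{-1/4}$ of their means. The function $\hat\mu-f_*$ belongs to $\cD_{\rm all}[B]$, with $B=\Lambda/\lambda_{N+1}+H^{s+1}\le2n^{1/20}$. Therefore
\[
\|\hat\mu-f_*\|_{2,Q}^2\le\nn{\hat\mu-f_*}^2+4n^{-3/20}\le CH^{-\kappa/2},
\]
and the triangle inequality completes the proof.\qed

\subsection{Proof of Corollary \ref{cor:bayes}}

Given $(S,A)$, condition (T1) holds with $\kappa=1$ and $M=1+\sqrt2\|A\|$. By Markov's inequality, $M\le n^c$ with probability at least $1-Cn^{-c}$. Theorem~\ref{thm:main} then gives $\PP(\nn{\hat\mu-\mu}>n^{-c})\le Cn^{-c}$ under the joint law of $\mu$, the data and the algorithm's draws. These draws are independent of $(\mu,Y)$, so this probability equals the expectation in the statement.\qed

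\subsection{Proof of Theorem \ref{thm:sample}}

Fix $(S,A)$ and $i\le d$. Apply \eqref{eq:split} with $J=[0,w]^d$ and with $e$ the $i$th unit vector. For $\omega\in J$ and $z\in[0,1]^d$,
\[
|\psi_{\omega,e}(z)-\omega_iz_i|\le\omega_i\,dw^2/2.
\]
After $h$ is divided, and $\tau$ multiplied, by the constant $\nu(J)^{-1}\int_J\omega_i\,\nu(d\omega)$, we have $\sup_z|h(z)-z_i|\le dw^2/2$. For small $w$, Lemma~\ref{lem:screen} applies. By dominated convergence over $A$, we get $\PP(S\subset\hat S)\to1$.

Partition $(0,\infty)^d$ into cubes of side $(\log n)^{-s-3}$, and let $A'$ be the center of the cube containing $A$. Let $P$ be the joint law of $(S,A)$ and the data. Let $P'$ be the law obtained when $Y$ is generated with $A'$ in place of $A$. Lemma~\ref{lem:disc} in the Appendix and dominated convergence give $\|P-P'\|_{\mathrm{TV}}\to0$. If $\Pi'$ is the posterior of $(S,A)$ under $P'$, its expected total variation distance from the true posterior of $(S,A)$ is at most $2\|P-P'\|_{\mathrm{TV}}$.

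Let $G$ be the event that $S\subset\hat S$ and that the cube containing $A$ lies in $(0,\log n]^d$. Then $P(G)\to1$, and hence $P'(G)\to1$. Conditioning $\Pi'$ on $G$ changes it by at most $\Pi'(G^c)$ in total variation. (If $\Pi'(G)=0$, the algorithm returns an arbitrary value.) The mean of $\Pi'(G^c)$ under $P'$ is $P'(G^c)\to0$, so its mean under $P$ also tends to zero.

To sample from $\Pi'(\cdot\mid G)$, list the pairs consisting of a subset and a cube that make up $G$. There are $O(\log^Cn)$ of them. The weight of a pair is its prior probability times an $n$-variate normal density, which takes $O(n^3)$ operations to compute. Choose a pair according to these weights, and draw $A$ from $\pi_d$ restricted to the cube. Finally, draw $(\mu(x_i))_{i\le n}$ from its exact normal conditional law given $(S,A)$ and the data. This last step adds no total variation error. Computing $\hat S$ costs $O(np\lambda^{-5})=O(np\log^5n)$ operations.\qed

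\subsection{Proof of Theorem \ref{thm:rate}}

Lemma~\ref{lem:screen} applies to $Y^+$, with $h(z)=z_i$ and $\tau=\theta_i$. So $\PP(I\subset\hat S)\to1$. Given $\theta$ and the design, $Y^-$ is independent of $Y^+$. By dominated convergence, it suffices to prove contraction for fixed $\theta$, uniformly over designs and over nonrandom sets $\hat S\supset I$ with $|\hat S|\le(\log n)^{5/2}$.

We use Theorem 3.1 of Bhattacharya, Pati and Dunson (2014). It states the following for their process $W^A$ and any $w_0\in C^{\boldsymbol\alpha}[0,1]^d$. There are sets $\mathcal B_n$, and rates $\varepsilon_n,\bar\varepsilon_n$ equal to $n^{-\alpha_0/(2\alpha_0+1)}$ times powers of $\log n$ determined by $\boldsymbol\alpha$ and $d$, such that for large $n$
\[
\PP(\|W^A-w_0\|_\infty\le\varepsilon_n)\ge e^{-n\varepsilon_n^2},\qquad\PP(W^A\notin\mathcal B_n)\le e^{-n\varepsilon_n^2},
\]
and $\mathcal B_n$ has metric entropy $O(n\bar\varepsilon_n^2)$ at radius $\bar\varepsilon_n$ in supremum norm.

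Taking $w_0(z)=f_0(z)+\theta^{\mathrm T}z$ gives
\[
\Pi_{\hat S}(\|\mu-\mu_0\|_\infty\le\varepsilon_n)\ge(\log n)^{-3s}e^{-n\varepsilon_n^2}\ge e^{-2n\varepsilon_n^2}.
\]
Next, for each dimension $d'\le s$, apply the same theorem to $w_0=0$ with all smoothness indices equal to $d'\alpha_0$, and with $n$ replaced by $\lceil n\log^{K'}n\rceil$. For large $K'$, the resulting set has a complement of prior probability at most $\exp(-n\varepsilon_n^2\log n)$. Take the union of these sets over the $O(\log^{3s}n)$ subsets of $\hat S$ in the support of the prior. For some $K''$, this union has entropy at most $n\tilde\varepsilon_n^2$ at radius $\tilde\varepsilon_n=n^{-\alpha_0/(2\alpha_0+1)}\log^{K''}n\ge\varepsilon_n$.

These are the prior mass, remaining mass and entropy conditions of the general theorem for normal regression with a fixed design [Ghosal and van der Vaart (2007), Theorem 4, Lemma 1 and Section 7.7]. It gives contraction in $\nn\cdot$ at the rate $\tilde\varepsilon_n$, uniformly over designs. Take $K=K''+1$.\qed

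\section{Discussion}\label{sec:disc}

A Gaussian process prior excludes the surfaces that make sparse nonparametric regression computationally hard, and no choice of bounded design brings the difficulty back. The proof uses little about the model. Step 2 needs only that the errors be independent of $f$, and \eqref{eq:omega} needs only that they be sub-Gaussian.

Several questions remain. The exponent $c$ in Theorem~\ref{thm:main} decreases exponentially in $s^2/\eta$, because each round must use less added noise than the one before. We do not know whether the minimax rate can be attained in nearly linear time for every design, or whether the posterior can be sampled in total variation without (D). We have kept $s$ fixed, and the constants make (A1)--(A4) impractical as it stands. It would also be useful to know whether the usual computational methods, Markov chains on subsets and gradient ascent on the marginal likelihood, share any of these guarantees.

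\appendix
\section{Discretization of the bandwidths}

For points $z_1,\dots,z_n\in[0,1]^d$, let $K_a$ be the Gram matrix of the kernel $\exp\{-\sum_ia_i^2(z_i-z_i')^2\}$, where the sum runs over coordinates.

\begin{lemma}\label{lem:disc}
Fix $a\in(0,\infty)^d$, with $d\le s$. Uniformly over the points and over $\|a'-a\|_\infty\le(\log n)^{-s-3}$, the total variation distance between $N(0,\mathrm I_n+K_a)$ and $N(0,\mathrm I_n+K_{a'})$ is $O(1/\log n)$.
\end{lemma}

\begin{proof}
The spectral density $\rho_a$ is that of $N(0,2\operatorname{diag}(a_i^2))$. For $\|\omega\|\le\log n$ we have $|\rho_{a'}/\rho_a-1|\le C(\log n)^{-s-1}$. For large $n$, both densities have mass at most $n^{-3}$ outside this ball. Each $K_a$ is the integral against $\rho_a$ of positive semidefinite matrices of norm $n$. Hence, in the semidefinite order,
\[
\pm(K_{a'}-K_a)\preceq C(\log n)^{-s-1}K_a+2n^{-2}\mathrm I_n.
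\]
Let $\Sigma=\mathrm I_n+K_a$, and let $\sigma_1,\dots,\sigma_n$ be the eigenvalues of $\Sigma^{-1/2}(K_{a'}-K_a)\Sigma^{-1/2}$. Testing the last display on the corresponding eigenvectors gives
\[
\sum_i|\sigma_i|\le C(\log n)^{-s-1}\tr(K_a\Sigma^{-1})+2/n.
\]

In each coordinate, use the expansion
\[
e^{-a_i^2(z-z')^2}=e^{-a_i^2z^2}e^{-a_i^2z'^2}\sum_{m\ge0}\frac{(2a_i^2zz')^m}{m!}
\]
and separate the terms with $m\le\log n$. This writes $K_a$ as a sum of two positive semidefinite matrices. The first has rank at most $(1+\log n)^d$, and the second has trace at most $1$ for large $n$. By Weyl's inequality, $\tr(K_a\Sigma^{-1})\le(1+\log n)^d+1$. Thus $\sum_i|\sigma_i|=O(1/\log n)$. The Kullback--Leibler divergence between the two laws is $\frac12\sum_i\{\sigma_i-\log(1+\sigma_i)\}\le\frac12\sum_i\sigma_i^2$ for large $n$, and Pinsker's inequality gives the result.
\end{proof}

\section*{References}
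\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Bertin, K.} and \textsc{Lecu\'e, G.} (2008). Selection of variables and dimension reduction in high-dimensional non-parametric regression. \emph{Electron. J. Stat.} \textbf{2} 1224--1241.

\textsc{Bhattacharya, A.}, \textsc{Pati, D.} and \textsc{Dunson, D.} (2014). Anisotropic function estimation using multi-bandwidth Gaussian processes. \emph{Ann. Statist.} \textbf{42} 352--381.

\textsc{Bickel, P. J.}, \textsc{Ritov, Y.} and \textsc{Tsybakov, A. B.} (2010). Hierarchical selection of variables in sparse high-dimensional regression. \emph{IMS Collections} \textbf{6} 56--69.

\textsc{Blum, A.}, \textsc{Furst, M.}, \textsc{Jackson, J.}, \textsc{Kearns, M.}, \textsc{Mansour, Y.} and \textsc{Rudich, S.} (1994). Weakly learning DNF and characterizing statistical query learning using Fourier analysis. In \emph{Proc. 26th STOC}.

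\textsc{Castillo, I.} and \textsc{Randrianarisoa, T.} (2024). Deep horseshoe Gaussian processes. arXiv:2403.01737.

\textsc{Chandrasekaran, G.} and \textsc{Klivans, A.} (2025). Learning juntas under Markov random fields. arXiv:2506.00764.

\textsc{Chandrasekaran, G.}, \textsc{Meka, R.} and \textsc{Stavropoulos, K.} (2025). Sparse linear regression is easy on random supports. arXiv:2511.06211.

\textsc{Clarkson, K. L.} (1995). Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} \textbf{42} 488--499.

\textsc{Comminges, L.} and \textsc{Dalalyan, A. S.} (2012). Tight conditions for consistency of variable selection in the context of high dimensionality. \emph{Ann. Statist.} \textbf{40} 2667--2696.

\textsc{Dwork, C.}, \textsc{Feldman, V.}, \textsc{Hardt, M.}, \textsc{Pitassi, T.}, \textsc{Reingold, O.} and \textsc{Roth, A.} (2015). Preserving statistical validity in adaptive data analysis. In \emph{Proc. 47th STOC}.

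\textsc{Fan, J.}, \textsc{Feng, Y.} and \textsc{Song, R.} (2011). Nonparametric independence screening in sparse ultra-high-dimensional additive models. \emph{J. Amer. Statist. Assoc.} \textbf{106} 544--557.

\textsc{G\"artner, B.} and \textsc{Welzl, E.} (2001). A simple sampling lemma: Analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.} \textbf{25} 569--590.

\textsc{Ghosal, S.} and \textsc{van der Vaart, A. W.} (2007). Convergence rates of posterior distributions for noniid observations. \emph{Ann. Statist.} \textbf{35} 192--223.

\textsc{Jaggi, M.} (2013). Revisiting Frank--Wolfe: Projection-free sparse convex optimization. In \emph{Proc. 30th ICML}.

\textsc{Jiang, S.} and \textsc{Tokdar, S. T.} (2021). Variable selection consistency of Gaussian process regression. \emph{Ann. Statist.} \textbf{49} 2491--2505.

\textsc{Kalai, A. T.} and \textsc{Teng, S.-H.} (2008). Decision trees are PAC-learnable from most product distributions: A smoothed analysis. arXiv:0812.0933.

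\textsc{Kocaoglu, M.}, \textsc{Shanmugam, K.}, \textsc{Dimakis, A. G.} and \textsc{Klivans, A.} (2014). Sparse polynomial learning and graph sketching. arXiv:1402.3902.

\textsc{Kumar, S.}, \textsc{Sarkar, P.}, \textsc{Tian, K.} and \textsc{Zhu, Y.} (2025). Spike-and-slab posterior sampling in high dimensions. In \emph{Proc. 38th COLT}.

\textsc{Lafferty, J.} and \textsc{Wasserman, L.} (2008). Rodeo: Sparse, greedy nonparametric regression. \emph{Ann. Statist.} \textbf{36} 28--63.

\textsc{Rasmussen, C. E.} and \textsc{Williams, C. K. I.} (2006). \emph{Gaussian Processes for Machine Learning}. MIT Press.

\textsc{Russo, D.} and \textsc{Zou, J.} (2016). Controlling bias in adaptive data analysis using information theory. In \emph{Proc. 19th AISTATS}.

\textsc{Savitsky, T.}, \textsc{Vannucci, M.} and \textsc{Sha, N.} (2011). Variable selection for nonparametric Gaussian process priors: Models and computational strategies. \emph{Statist. Sci.} \textbf{26} 130--149.

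\textsc{Spielman, D. A.} and \textsc{Teng, S.-H.} (2004). Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. \emph{J. ACM} \textbf{51} 385--463.

\textsc{Tibshirani, R.} (1996). Regression shrinkage and selection via the lasso. \emph{J. R. Stat. Soc. Ser. B} \textbf{58} 267--288.

\textsc{Valiant, G.} (2015). Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. \emph{J. ACM} \textbf{62} Art. 13.

\textsc{van der Vaart, A. W.} and \textsc{van Zanten, J. H.} (2009). Adaptive Bayesian estimation using a Gaussian random field with inverse gamma bandwidth. \emph{Ann. Statist.} \textbf{37} 2655--2675.

\textsc{Vardi, G.} (2026). Hardness of learning juntas and decision trees from subexponential LWE. arXiv:2611.41514.

\textsc{Yang, Y.} and \textsc{Tokdar, S. T.} (2015). Minimax-optimal nonparametric regression in high dimensions. \emph{Ann. Statist.} \textbf{43} 652--674.

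\textsc{Yang, Y.}, \textsc{Wainwright, M. J.} and \textsc{Jordan, M. I.} (2016). On the computational complexity of high-dimensional Bayesian variable selection. \emph{Ann. Statist.} \textbf{44} 2497--2532.

\endgroup
\end{document}
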